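\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\GED}{GED}
\DeclareMathOperator{\dist}{dist}

\title{Approximating the Geometric Edit Distance by Greedy Sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric edit distance (GED) compares two point sequences through an
order-preserving matching, charging the distance within each matched pair and a
fixed penalty for each point left over. For sequences of length $n$, Fox and Li
gave Monte Carlo algorithms that find an $O(\sqrt n)$-approximate matching in
$O(n\log^2 n)$ time and, for $\alpha\in[\sqrt{\log n},\sqrt{n/\log n}]$, an
$O(\alpha)$-approximate matching in $O((n^2/\alpha^2)\log n)$ time. We give a
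short, self-contained proof of both results. It rests on one greedy algorithm
that only adds and compares distances; there is no randomness, rounding of
points, guessing of the optimum, or string index. The bounds improve as well: we
obtain a deterministic $O(\alpha)$-approximation in $O(n^2/\alpha^2)$ time for
every $\alpha\in[1,\sqrt n]$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Two recordings of the same trajectory or signal rarely agree exactly. Most
samples are slightly displaced, and a few have no counterpart at all. The
geometric edit distance, in the form studied by Agarwal, Fox, Pan, and
Ying~\cite{AFPY}, accounts for both kinds of error. The small displacements are
what separate it algorithmically from string edit distance. Fast string
algorithms jump over long runs of equal characters, whereas two very similar
point sequences need not have a single point in common.

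\paragraph{Problem statement.}
Let $P=\langle p_1,\dots,p_n\rangle$ and $Q=\langle q_1,\dots,q_n\rangle$ be
sequences of points in the plane, and write $\dist$ for Euclidean distance. A
\emph{monotone matching} $\mathcal M$ is a list of pairs
$(i,j)\in\{1,\dots,n\}^2$ that is strictly increasing in both coordinates. Each
of the $2(n-|\mathcal M|)$ unmatched points incurs the same positive \emph{gap
penalty}, which we scale to $1$. Thus the \emph{cost} of $\mathcal M$ is
\begin{equation}
\label{eq:cost}
\delta(\mathcal M)=\sum_{(i,j)\in\mathcal M}\dist(p_i,q_j)+2\,(n-|\mathcal M|).
\end{equation}

\begin{definition}
$\GED(P,Q)$ is the least cost of a monotone matching. A monotone matching is
\emph{$c$-approximate} if its cost is at most $c\cdot\GED(P,Q)$.
\end{definition}

As usual, evaluating, adding, and comparing distances take constant time.

\paragraph{Prior work.}
The textbook dynamic program computes GED in $O(n^2)$ time, and restricting it
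to a band of diagonals in the manner of Ukkonen~\cite{Ukk} gives an
$O(\alpha)$-approximation in $O(n^2/\alpha)$ time. Fox and Li~\cite{FL} reduced
the time to $O((n^2/\alpha^2)\log n)$ for
$\alpha\in[\sqrt{\log n},\sqrt{n/\log n}]$ and gave an
$O(\sqrt n)$-approximation in $O(n\log^2n)$ time; both algorithms succeed with
high probability. For the tradeoff, they guess the optimum up to a factor of two
and repeatedly snap the points to randomly shifted grids. They then design a
separate constant-factor approximation for snapped points. It adapts the
furthest-reaching method for strings~\cite{Ukk,LV} and crosses runs of equal
points by lowest common ancestor queries in a suffix tree.

More recently, $(3+\varepsilon)$-approximations were found for edit distance
with arbitrary metric costs~\cite{MTW,DKK}, the faster one taking
$\widetilde O_\varepsilon(n^{8/5})$ time. They estimate GED faster and better
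than the tradeoff above when $\alpha$ is small, but they do not reach its
near-linear end. Wang~\cite{Wang} gave a short exact $O(n+k^2)$-time algorithm
for integer metric costs and distance at most $k$. Using it for GED would still
involve rounding the input and building a string index.

Closest to our approach are two lines of work on ordinary strings. Kociumaka and
Saha~\cite{KS} and Brakensiek, Charikar, and Rubinstein~\cite{BCR} coarsen the
furthest-reaching method by keeping one position for each group of consecutive
diagonals. Advancing that position calls for the longest approximate match
within the group, which Kociumaka and Saha find through sampling, pattern
matching, and periodicity. The single-pass algorithms of Saha~\cite{Saha}
(randomized) and Kouck\'y and Saks~\cite{KoS} (deterministic) instead respond to
a mismatch by changing diagonal without backing up. They find an alignment of
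cost $O(k^2)$ when the distance is $k$.

\paragraph{Our results.}
We prove the following two statements, which imply Theorems~1 and~2
of~\cite{FL}, respectively.

\begin{theorem}
\label{thm:sqrt}
An $O(\sqrt n)$-approximate monotone matching between two sequences of $n$
points in $\mathbb R^2$ can be found deterministically in $O(n)$ time.
\end{theorem}

\begin{theorem}
\label{thm:alpha}
For every $\alpha\in[1,\sqrt n]$, an $O(\alpha)$-approximate monotone matching
between two sequences of $n$ points in $\mathbb R^2$ can be found
deterministically in $O(n^2/\alpha^2)$ time.
\end{theorem}

Here is the idea. Suppose that one of $\alpha$ consecutive diagonals of the
dynamic programming table has a long stretch ahead of cost less than $1$. We do
not need to find out which one. We follow each of them in turn, spending at most
$1$ on each, and we start each one \emph{in the row where the previous one
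stopped}. When the good diagonal has its turn, it carries us over whatever
remains of the stretch. We pay $O(\alpha)$, which an $O(\alpha)$-approximation
can afford, and we pass over the rows once instead of $\alpha$ times. Only
$O(n/\alpha)$ diagonals matter, so there are $O(n/\alpha^2)$ groups, and each
takes $O(n)$ time in total.

The grouping of diagonals, the recurrence between neighboring groups, and the
shape of the induction in Lemma~\ref{lem:rounds} come from~\cite{KS,BCR}, and
ultimately from~\cite{Ukk,LV}. Never backing up is the principle
of~\cite{Saha,KoS}. Following a diagonal until a constant distance budget runs
out is a device of Fox and Li. Our contribution is the observation that these
ideas, combined, make it unnecessary to jump over runs of equal points, and so
also unnecessary to create such runs by snapping. The proof uses no result from
these or other papers.

Section~\ref{sec:alpha} proves Theorem~\ref{thm:alpha}, and
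Section~\ref{sec:sqrt} records Theorem~\ref{thm:sqrt} and two extensions.

\section{$O(\alpha)$-Approximation for GED}
\label{sec:alpha}

Rounding $\alpha$ up at most doubles it, so we take $\alpha$ to be an integer
with $1\le\alpha\le n$. For integers $i$ and $j$, let $d(i,j)=\dist(p_i,q_j)$ if
$1\le i,j\le n$, and let $d(i,j)=\infty$ otherwise. The position $(i,j)$ lies in
\emph{row} $i$ and on \emph{diagonal} $j-i$. Put $B=\lceil n/\alpha^2\rceil$.
For each integer $b\in[-B,B]$, \emph{lane} $b$ consists of the $\alpha$
diagonals $\alpha b,\dots,\alpha b+\alpha-1$.

\subsection{Sweeping the lanes}

Algorithm~\ref{alg:main} works in \emph{rounds}. After round $e$, lane $b$ holds
a row $R_e(b)$, possibly larger than $n$, and a list $\mathcal M_e(b)$ of the
pairs matched on the way to that row. In each round, a lane takes over the most
advanced state held by itself or a neighbor after the previous round, skips
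$2\alpha$ rows, and then follows its diagonals one after another. We call this
step (lines~\ref{ln:choose}--\ref{ln:store}) a \emph{sweep}, and the part of it
spent on one diagonal (lines~\ref{ln:reset}--\ref{ln:match}) a \emph{slide}. The
skip leaves room to move back to a lower-numbered diagonal without reusing a
point of~$Q$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Sequences $P,Q$ of $n$ points and an integer $\alpha\in[1,n]$}
\KwOut{An $O(\alpha)$-approximate monotone matching}
\BlankLine
\If{$\sum_{i=1}^n d(i,i)\le 2$}{
  \Return $\langle(1,1),\dots,(n,n)\rangle$\label{ln:identity}\;
}
$e:=0$;\quad $R_0(b):=0$ and $\mathcal M_0(b):=\langle\,\rangle$ for every lane $b$\;
\While{$R_e(0)<n$}{
  $e:=e+1$\;
  \For{$b:=-B$ \KwTo $B$}{
    choose a lane $a$ with $|a-b|\le1$ that maximizes $R_{e-1}(a)$\label{ln:choose}\;
    $r:=R_{e-1}(a)+2\alpha$;\quad $\mathcal M:=\mathcal M_{e-1}(a)$\label{ln:skip}\;
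    \For{$h:=\alpha b$ \KwTo $\alpha b+\alpha-1$}{
      $s:=0$\label{ln:reset}\;
      \While{$s+d(r+1,r+1+h)\le1$}{
        $r:=r+1$;\quad $s:=s+d(r,r+h)$;\quad append $(r,r+h)$ to $\mathcal M$\label{ln:match}\;
      }
    }
    $R_e(b):=r$;\quad $\mathcal M_e(b):=\mathcal M$\label{ln:store}\;
  }
}
\Return $\mathcal M_e(0)$\;
\caption{Greedy sweeps}
\label{alg:main}
\end{algorithm}

A list is represented by a pointer to its last pair, and each pair points to its
predecessor. Lists can therefore share prefixes, and assignment and appending
take constant time.

Every matching other than the identity leaves at least two points unmatched. So
a matching returned in line~\ref{ln:identity} is optimal, and it is found in
$O(n)$ time. From now on we assume that the algorithm does not return there, in
which case $\GED(P,Q)\ge2$. Let $E$ be the number of rounds it performs.

\subsection{Time complexity}

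\begin{lemma}
\label{lem:time}
We have $E\le\lceil n/(2\alpha)\rceil$, and the running time is
$O(n+n^2/\alpha^2)$.
\end{lemma}

\begin{proof}
Since $a=b$ is a candidate in line~\ref{ln:choose}, the sweep of lane $b$ in
round $e$ starts with $r\ge R_{e-1}(b)+2\alpha$, and $r$ never decreases during
a sweep. Hence $R_e(0)\ge2\alpha e$, which bounds $E$. It also follows that the
pairs appended by the sweeps of one lane, over all rounds, lie in distinct rows.
Each such pair has a finite $d$-value, so its row is in $\{1,\dots,n\}$. A sweep
takes $O(\alpha)$ time plus $O(1)$ per appended pair. Each lane therefore takes
$O(\alpha E+n)=O(n)$ time, and there are $2B+1=O(1+n/\alpha^2)$ lanes.
\end{proof}

\subsection{Approximation ratio}

We show that each round adds $O(\alpha)$ to our cost and keeps up with one unit
of the optimal cost.

\begin{lemma}
\label{lem:cost}
The output $\mathcal M=\mathcal M_E(0)$ is a monotone matching, and
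$\delta(\mathcal M)\le5\alpha E$.
\end{lemma}

\begin{proof}
Tracing back the choices in line~\ref{ln:choose} gives the chain of $E$ sweeps,
one per round, that built $\mathcal M$. Along this chain, the position $(r,r+h)$
changes in three ways.
\begin{itemize}
\item Within a slide, both coordinates grow by $1$, and the new position is
appended to $\mathcal M$.
\item Between two slides of a sweep, $r$ is unchanged and $h$ grows by $1$.
\item Between two sweeps, $r$ grows by $2\alpha$, while $h$ goes from
$\alpha a+\alpha-1$ to $\alpha b\ge\alpha a-\alpha$ and so drops by less than
$2\alpha$.
\end{itemize}
Neither coordinate ever decreases, so the appended pairs increase strictly in
both. They lie in $\{1,\dots,n\}^2$ because their $d$-values are finite. Thus
$\mathcal M$ is a monotone matching.

Adding up the changes in $r$ gives $2\alpha E+|\mathcal M|=R_E(0)\ge n$, so the
gap term in~\eqref{eq:cost} is at most $4\alpha E$. The chain contains
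$\alpha E$ slides, and each contributes at most $1$ to the sum of distances.
\end{proof}

\begin{lemma}
\label{lem:rounds}
We have $E\le\GED(P,Q)+1$.
\end{lemma}

\begin{proof}
Let $k=\GED(P,Q)$. If $k>n/\alpha$, the claim follows from
Lemma~\ref{lem:time}. So assume $k\le n/\alpha\le\alpha B$.

View an optimal matching as a path of cost $k$ from $(0,0)$ to $(n,n)$. A
matched pair $(i,j)$ is a step from $(i-1,j-1)$ to $(i,j)$ of cost $d(i,j)$, and
an unmatched point is a \emph{gap step} of cost $1$ that increases one
coordinate by $1$. Only gap steps change the diagonal, each by $1$. The path
therefore stays on diagonals $h$ with $|h|\le k\le\alpha B$, all of which belong
to lanes.

Let $v_0=(0,0)$. For $e\ge1$, let $v_e$ be the last position that the path
reaches at cost less than $e$. Let $i_e$ be the row of $v_e$ and $b_e$ its lane.
We claim that
\begin{equation}
\label{eq:ahead}
R_e(b_e)\ge i_e\qquad\text{for }0\le e\le E.
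\end{equation}
This holds for $e=0$. Let $e\ge1$, and let $h$ be the diagonal of $v_e$. Every
position after $v_{e-1}$ is reached at cost at least $e-1$. Hence the steps from
$v_{e-1}$ to $v_e$ other than the first (there may be none) cost less than $1$
in total. In particular, none of them is a gap step, and they all run along
diagonal $h$. The first step, if any, changes the row and the diagonal by at
most $1$ each. Therefore
\begin{equation}
\label{eq:stretch}
|b_e-b_{e-1}|\le1
\qquad\text{and}\qquad
\sum_{i_{e-1}+1<i\le i_e}d(i,i+h)<1.
\end{equation}
Consider the sweep of lane $b_e$ in round $e$. Lane $b_{e-1}$ is a candidate in
line~\ref{ln:choose}, so by induction the sweep starts with
$r\ge i_{e-1}+2\alpha$. Its slide on diagonal $h$ thus starts in some row
$r_0\ge i_{e-1}+1$. If this slide stopped in a row $r_1<i_e$, we would have
$\sum_{r_0<i\le r_1+1}d(i,i+h)>1$. That is impossible, since this sum is part of
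the sum in~\eqref{eq:stretch}. So the slide ends in row $i_e$ or later, which
proves~\eqref{eq:ahead}.

For $e=\lfloor k\rfloor+1$ we have $v_e=(n,n)$ and $b_e=0$. If the algorithm
performs this round, then $R_e(0)\ge n$ by~\eqref{eq:ahead}, and it stops.
\end{proof}

Since $\GED(P,Q)\ge2$, Lemmas~\ref{lem:cost} and~\ref{lem:rounds} give
\[
\delta(\mathcal M)\le5\alpha\,\bigl(\GED(P,Q)+1\bigr)\le7.5\,\alpha\cdot\GED(P,Q).
\]
For $\alpha=O(\sqrt n)$, the time bound of Lemma~\ref{lem:time} is
$O(n^2/\alpha^2)$. This proves Theorem~\ref{thm:alpha}.

\section{$O(\sqrt n)$-Approximation and Extensions}
\label{sec:sqrt}

Theorem~\ref{thm:sqrt} is the case $\alpha=\sqrt n$ of
Theorem~\ref{thm:alpha}. Here $B=1$, so the algorithm sweeps just three lanes.

\paragraph{Other spaces.}
Section~\ref{sec:alpha} uses nothing about the values $\dist(p_i,q_j)$ except
that they lie in $[0,\infty]$ and can be evaluated in constant time. Both
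theorems therefore hold for any such matching costs with a uniform gap penalty,
even without the triangle inequality. In $\mathbb R^D$, the running time is
multiplied by $O(D)$ and the approximation ratio is unchanged.

\paragraph{Unequal lengths.}
If $P$ has only $m<n$ points, append $n-m$ dummy points at infinite distance
from every point of $Q$. The matchings of finite cost stay the same, and the
cost of each grows by exactly $n-m\le\GED(P,Q)$. A $c$-approximate matching for
the padded input is thus $2c$-approximate for the original one, and both
theorems hold with $n$ the length of the longer sequence.

\end{document}
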